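\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathscr M}
\newcommand{\cR}{\mathscr R}
\newcommand{\cK}{\mathscr K}
\newcommand{\cO}{\mathscr O}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\title[Chambers of $\Z/k\Z$-constellations]{Chambers of $\Z/k\Z$-constellations and complete residue systems}
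\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset\SL(2,\C)$ be cyclic of order $k\ge2$. We give short proofs of three theorems of Graffeo on $G$-constellations: there are $k!$ chambers of generic stability conditions, exactly $k\cdot2^{k-2}$ of them are simple, and the tautological bundle of a chamber comes from the monomial ideal of its chamber stair. We describe the chamber stair by a complete system of residues modulo $k$. Simplicity then becomes one inequality, and the bundle acquires a monomial basis on each chart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite subgroup $G\subset\SL(n,\C)$ with $n=2,3$, crepant resolutions of $\A^n/G$ can be obtained as moduli spaces. The $G$-Hilbert scheme is one of them \cite{BKR}. More generally, one may take the moduli space of $G$-constellations that are stable for a generic parameter $\theta$, as in the work of Craw and Ishii \cite{CI}. The generic parameters fall into chambers, and each chamber $C$ gives a moduli space $\cM_C$ with a tautological bundle $\cR_C$.

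In \cite{Gr}, Graffeo studied these objects when $G\subset\SL(2,\C)$ is abelian, and so cyclic. The purpose of this paper is to give simpler proofs of his three main theorems. I write $k=|G|$ and leave aside the trivial group.

\begin{introthm}{\ref{thm:chambers}}
The set $\Theta^{\gen}$ of generic stability conditions consists of exactly $k!$ chambers.
\end{introthm}

The torus-fixed points of $\cM_C$ are described by $k$ diagrams, which overlap to form the \emph{chamber stair} $\Gamma_C$ (Definition \ref{def:chamberstair}). The chamber is \emph{simple} when one of these diagrams has the same generators as $\Gamma_C$.

\begin{introthm}{\ref{thm:simple}}
Exactly $k\cdot2^{k-2}$ chambers are simple.
\end{introthm}

Let $\pi\colon\A^2\to\A^2/G$ be the quotient map and $\varepsilon\colon\cM_C\to\A^2/G$ the Hilbert--Chow morphism.

\begin{introthm}{\ref{thm:bundle}}
Let $C$ be any chamber and let $\cK\subset\cO_{\A^2}$ be the ideal sheaf generated by the generators of any realization of $\Gamma_C$. Then $\cR_C\cong\varepsilon^*\pi_*\cK/\mathrm{torsion}$.
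\end{introthm}

In \cite{Gr}, the chambers are counted by classifying the toric constellations, deciding which ones can be neighbours in a moduli space, and constructing a stability condition for each resulting chain. The simple chambers are counted by a double sum of binomial coefficients. The bundle is identified by showing that its toric fibres have connected diagrams of the right size.

Here I start from the stability parameter. Stability only compares its partial sums (Lemma \ref{lem:stability}), and this proves Theorem \ref{thm:chambers} before any moduli space appears. A chamber is thus an ordering of $\Z/k\Z$, which I lift to integers $n_1<\dots<n_k$ with gaps less than $k$. These integers give the chamber stair in closed form (Lemma \ref{lem:shape}). The chamber turns out to be simple precisely when $n_k-n_1\le2k-2$. Moreover, the boxes numbered $n_j,\dots,n_j+k-1$ are a basis of $\varepsilon^*\pi_*\cK/\mathrm{torsion}$ on the whole $j$-th chart. The only result used without proof is the existence of the fine moduli space, which the last two statements presuppose.

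Several ingredients are known. As noted in \cite{Gr}, Theorem \ref{thm:chambers} also follows from the theory of Kronheimer \cite{Kr} and Cassens--Slodowy \cite{CS}, in which the chambers are Weyl chambers; see \cite{SY} for a comparison of the chambers by tilting theory. The ordering by partial sums, and the charts and coordinates of Proposition \ref{prop:charts}, appear in the work of Kuwabara \cite{Ku1}, \cite[\S2]{Ku2}. He starts from the fact that the moduli space is the minimal resolution and uses toric geometry, whereas I derive the charts from the definition of stability. Describing a staircase by one integer in each residue class is the abacus description of $k$-cores \cite[\S2.7]{JK}, used for cyclic quiver varieties in \cite{Go}. Pulling back modulo torsion goes back to Gonzalez-Sprinberg and Verdier \cite{GSV}, and placing families of constellations inside the function field is the method of Logvinenko \cite{Lo}. Stairs, chamber stairs and simple chambers are Graffeo's notions. What this paper adds is the closed form of the chamber stair and the resulting proofs of Theorems \ref{thm:simple} and \ref{thm:bundle}, for which I know of no earlier proofs besides his.

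Section \ref{sec:prel} recalls the definitions and Section \ref{sec:cyclic} gives the stability criterion. Sections \ref{sec:chambers}, \ref{sec:simple} and \ref{sec:bundle} prove the three theorems in turn.

\section{Preliminaries}\label{sec:prel}

Fix $k\ge2$ and a primitive $k$-th root of unity $\xi$. After conjugation, $G$ is generated by $g=\operatorname{diag}(\xi^{-1},\xi)$. Its characters are $\rho_i\colon g\mapsto\xi^i$, for $i\in\Z/k\Z$. The group acts on $S=\C[x,y]$, the monomial $x^\alpha y^\beta$ has character $\rho_{\alpha-\beta}$, and $S^G=\C[x^k,y^k,xy]$. Schemes are of finite type over $\C$.

\begin{definition}
A \emph{$G$-constellation} is a $G$-equivariant $S$-module $F$ in which each character occurs exactly once. The space of \emph{stability conditions} is
\[
\Theta=\Bigl\{\theta\in\Q^{\Z/k\Z}\Bigm|\sum_i\theta_i=0\Bigr\}.
\]
For a subrepresentation $E\subset F$, let $\theta(E)$ be the sum of the $\theta_i$ such that $\rho_i$ occurs in $E$. Then $F$ is \emph{$\theta$-stable} (resp.\ \emph{$\theta$-semistable}) if $\theta(E)>0$ (resp.\ $\theta(E)\ge0$) for all equivariant submodules $0\ne E\subsetneq F$. The condition $\theta$ is \emph{generic} if every $\theta$-semistable constellation is $\theta$-stable. The \emph{chambers} are the connected components of the set $\Theta^{\gen}$ of generic conditions.
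\end{definition}

As usual, components are taken among real parameters and then intersected with $\Theta$. The definition above, Lemma \ref{lem:stability} and the proof of Theorem \ref{thm:chambers} apply word for word to real $\theta$.

\begin{definition}
A \emph{family} of $G$-constellations over a scheme $B$ is a sum of line bundles $\bigoplus_{i\in\Z/k\Z}L_i$, where $G$ acts on $L_i$ by $\rho_i$, with commuting $\cO_B$-linear endomorphisms $x$ and $y$ of degrees $1$ and $-1$. Two families are \emph{equivalent} if they become isomorphic after one of them is tensored with a line bundle on $B$.
\end{definition}

\begin{theorem}[{\cite[Proposition 5.3]{Ki}, \cite[\S2]{CI}}]
For generic $\theta$, the functor of equivalence classes of families with $\theta$-stable fibres is represented by a scheme $\cM_\theta$.
\end{theorem}

\begin{remark}\label{rem:taut}
The \emph{tautological bundle} $\cR_\theta$ is the universal family, that is, a family on $\cM_\theta$ whose classifying morphism is the identity. It is defined up to equivalence, and a formula for it is understood in this sense. To obtain the representative with trivial invariant summand, one tensors with $L_0^{-1}$.
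\end{remark}

\section{The cyclic case in coordinates}\label{sec:cyclic}

\subsection{Constellations on a cycle}
Let $F$ be a $G$-constellation, and choose a basis vector $v_i$ of character $\rho_i$ for each $i$. Then
\[
x\cdot v_{e-1}=x_e\,v_e,\qquad y\cdot v_e=y_e\,v_{e-1}\qquad(e\in\Z/k\Z)
\]
for some scalars $x_e,y_e$. We picture $\Z/k\Z$ as a cycle whose edge $e$ joins the vertices $e-1$ and $e$ and carries the pair $(x_e,y_e)$. Such scalars define a constellation exactly when $x$ and $y$ commute, which means that
\begin{equation}\label{eq:commute}
x_0y_0=x_1y_1=\dots=x_{k-1}y_{k-1}.
\end{equation}
The same description holds locally for families.

The invariants $x^k$, $y^k$ and $xy$ act as the scalars $\prod_ex_e$, $\prod_ey_e$ and $x_0y_0$. These scalars define the \emph{Hilbert--Chow morphism} $\varepsilon\colon\cM_\theta\to\A^2/G$. An element $(\sigma,\tau)$ of the torus $(\C^*)^2$ acts on $\cM_\theta$ by $(x_e,y_e)\mapsto(\sigma x_e,\tau y_e)$, and the constellations corresponding to fixed points are called \emph{toric}.

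\subsection{The stability criterion}
For $\theta\in\Theta$ put
\[
h_0=0,\qquad h_e=\theta_0+\dots+\theta_{e-1}.
\]
Since $\sum_i\theta_i=0$, the number $h_e$ depends only on $e$ modulo $k$. The functions $h_1,\dots,h_{k-1}$ are linear coordinates on $\Theta$.

\begin{lemma}\label{lem:stability}
A $G$-constellation is $\theta$-stable (resp.\ $\theta$-semistable) if and only if $h_p<h_q$ (resp.\ $h_p\le h_q$) whenever $p\ne q$ and $y_p=x_q=0$.
\end{lemma}

\begin{proof}
A nonzero proper subrepresentation is spanned by the $v_i$ with $i$ in a nonempty proper subset $I$ of the cycle. Split $I$ into maximal arcs $\{p,p+1,\dots,q-1\}$, where $p\ne q$. The vertices $p-1$ and $q$ lie outside $I$, so the subrepresentation is a submodule exactly when $y_p=x_q=0$ for each of these arcs. Every nonzero proper equivariant submodule is therefore a direct sum of submodules given by single arcs, and it suffices to test those. The value of $\theta$ on an arc is $\theta_p+\dots+\theta_{q-1}=h_q-h_p$.
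\end{proof}

\section{The chambers and their moduli spaces}\label{sec:chambers}

\subsection{The number of chambers}

\begin{theorem}\label{thm:chambers}
The set $\Theta^{\gen}$ consists of exactly $k!$ chambers. They are the cones
\begin{equation}\label{eq:chamber}
C=\{\theta\in\Theta\mid h_{e_1}<h_{e_2}<\dots<h_{e_k}\},
\end{equation}
where $(e_1,\dots,e_k)$ runs over the orderings of $\Z/k\Z$.
\end{theorem}

\begin{proof}
If the $h_e$ are pairwise distinct, the two conditions of Lemma \ref{lem:stability} coincide, so $\theta$ is generic. Suppose instead that $h_p=h_q=\lambda$ with $p\ne q$, and set
\[
(x_e,y_e)=
\begin{cases}
(1,0)&\text{if }h_e<\lambda,\\
(0,0)&\text{if }h_e=\lambda,\\
(0,1)&\text{if }h_e>\lambda.
\end{cases}
\]
These scalars satisfy \eqref{eq:commute}. The resulting constellation is semistable, because $y_r=x_s=0$ implies $h_r\le\lambda\le h_s$. It is not stable, because $y_p=x_q=0$ and $h_p=h_q$.

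Hence $\theta$ is generic exactly when the $h_e$ are pairwise distinct. This locus is the disjoint union of the $k!$ nonempty open convex cones \eqref{eq:chamber}.
\end{proof}

\subsection{Charts and toric points}
From now on $C$ is the chamber \eqref{eq:chamber}. For $\theta\in C$, Lemma \ref{lem:stability} says that a constellation is stable if and only if
\begin{equation}\label{eq:stable}
\text{there are no indices }i<l\text{ with }x_{e_i}=y_{e_l}=0.
\end{equation}
This depends only on $C$, so we speak of $C$-stability and write $\cM_C$ and $\cR_C$. For $j=1,\dots,k$, let $U_j\subset\cM_C$ be the open subscheme where
\begin{equation}\label{eq:chart}
x_{e_i}\ne0\ \text{ for all }i<j,\qquad y_{e_i}\ne0\ \text{ for all }i>j.
\end{equation}
Given functions $a,c$ on a scheme, let $F_j(a,c)$ be the family with basis $(v_i)$ and
\begin{equation}\label{eq:normal}
(x_{e_i},y_{e_i})=
\begin{cases}
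(1,ac)&\text{if }i<j,\\
(a,c)&\text{if }i=j,\\
(ac,1)&\text{if }i>j.
\end{cases}
\end{equation}
Finally, consider the invariant Laurent monomials
\[
a_j=x^jy^{j-k},\qquad c_j=x^{1-j}y^{k-j+1},
\]
and the ring $A_j=\C[a_j,c_j]\subset\C(x,y)$. We have
\begin{equation}\label{eq:invariants}
xy=a_jc_j,\qquad x^k=a_j(a_jc_j)^{k-j},\qquad y^k=c_j(a_jc_j)^{j-1}.
\end{equation}
Thus $A_j$ is a polynomial ring in two variables which contains $S^G$ and has the same fraction field.

\begin{prop}[{cf.\ \cite[\S2]{Ku2}}]\label{prop:charts}
The following hold.
\begin{enumerate}
\item The open sets $U_1,\dots,U_k$ cover $\cM_C$.
\item The family $F_j(a_j,c_j)$ induces an isomorphism $\Spec A_j\cong U_j$, under which $\varepsilon$ corresponds to the inclusion $S^G\subset A_j$.
\item The toric $C$-stable constellations are $F_1(0,0),\dots,F_k(0,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given a stable constellation, let $j$ be the least index with $x_{e_j}=0$, or $j=k$ if there is none. Then \eqref{eq:stable} gives \eqref{eq:chart}.

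(2) Conversely, \eqref{eq:chart} implies \eqref{eq:stable}. So a morphism $B\to U_j$ amounts to a class of families on $B$ in which the $k-1$ maps listed in \eqref{eq:chart} are isomorphisms. The edges other than $e_j$ form a path through all the vertices. After tensoring with $L_0^{-1}$, we can therefore trivialize all the $L_i$ so that these $k-1$ maps equal $1$. By \eqref{eq:commute}, the family is then $F_j(a,c)$ for some $a,c\in\cO(B)$, and every pair $(a,c)$ occurs. The class determines the pair, because
\begin{equation}\label{eq:ac}
a=\frac{x_{e_1}\cdots x_{e_j}}{y_{e_{j+1}}\cdots y_{e_k}},\qquad
c=\frac{y_{e_j}\cdots y_{e_k}}{x_{e_1}\cdots x_{e_{j-1}}},
\end{equation}
and these ratios do not change when the $v_i$ are rescaled. Hence $U_j$ is the affine plane with coordinates $a,c$, which we identify with $a_j,c_j$. On $F_j(a_j,c_j)$, the invariants $xy$, $x^k$, $y^k$ act by the right-hand sides of \eqref{eq:invariants}. This gives the assertion on $\varepsilon$.

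(3) The torus preserves $U_j$. By \eqref{eq:ac} it scales the two coordinates by the nontrivial characters $\sigma^j\tau^{j-k}$ and $\sigma^{1-j}\tau^{k-j+1}$, so it fixes only the origin.
\end{proof}

All the charts contain the point where every $x_e$ and $y_e$ equals $1$. In particular, $\cM_C$ is smooth and irreducible.

\section{Chamber stairs and simple chambers}\label{sec:simple}

We first recall the diagrams of \cite{Gr}. We then describe the chamber stair by $k$ integers and use them to count the simple chambers.

\subsection{Stairs}

\begin{definition}
A \emph{stair} is a finite sequence of monomials, called \emph{boxes}, each obtained from the preceding one by multiplying by $x$ (a step \emph{right}) or dividing by $y$ (a step \emph{down}). The box $x^\alpha y^\beta$ has \emph{index} $\alpha-\beta$, and its \emph{label} is its index modulo $k$. Each step raises the index by one. A box $m$ is a \emph{generator} if neither $m/x$ nor $m/y$ is a box. An \emph{abstract stair} records only the labels and the steps, and a stair with these labels and steps is a \emph{realization} of it.
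\end{definition}

Every box is a multiple of a generator, by induction on its degree. A stair with $k$ boxes defines a constellation: the boxes form a basis, and $x,y$ act by multiplication, a product being zero if it is not a box. By \eqref{eq:normal}, the abstract stair $\Gamma_j$ of $F_j(0,0)$ has labels $e_j,e_j+1,\dots,e_j+k-1$, in this order, and
\begin{equation}\label{eq:steps}
\text{the step of $\Gamma_j$ into the label $e_i$ goes right if $i<j$ and down if $i>j$.}
\end{equation}
The boxes labelled $e_{j+1},e_{j+1}+1,\dots,e_j-1$ form a final segment of $\Gamma_j$ and an initial segment of $\Gamma_{j+1}$. No step inside these segments enters the label $e_j$ or $e_{j+1}$, so by \eqref{eq:steps} they have the same shape. They are the \emph{common part} of the two stairs.

\begin{definition}\label{def:chamberstair}
The \emph{chamber stair} $\Gamma_C$ is the abstract stair obtained by gluing $\Gamma_j$ to $\Gamma_{j+1}$ along their common part, for $j=1,\dots,k-1$. The chamber $C$ is \emph{simple} if, for some $j$, the generators of $\Gamma_j\subset\Gamma_C$ and those of $\Gamma_C$ are the same boxes.
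\end{definition}

\subsection{The residue system of a chamber}
Fix any realization of $\Gamma_C$. Write $m_n$ for its box of index $n$, and $n_j$ for the index of the first box of $\Gamma_j$. By construction,
\[
\Gamma_j=(m_n)_{n_j\le n<n_j+k},\qquad \Gamma_C=(m_n)_{n_1\le n<n_k+k},
\]
and
\begin{equation}\label{eq:lift}
n_j\equiv e_j\pmod k,\qquad 0<n_{j+1}-n_j<k.
\end{equation}
Call a set of integers $N=\{n_1<\dots<n_k\}$ \emph{admissible} if it meets every residue class modulo $k$ and consecutive elements differ by less than $k$. An ordering $(e_j)$ has a unique lift satisfying \eqref{eq:lift} once $n_1\equiv e_1$ is chosen. So, by Theorem \ref{thm:chambers}, \emph{the chambers correspond bijectively to the admissible sets, up to translation by multiples of $k$.}

\begin{definition}
An integer is \emph{horizontal} if it is greater than the element of $N$ congruent to it modulo $k$. Otherwise it is \emph{vertical}.
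\end{definition}

\begin{lemma}\label{lem:shape}
The chamber stair has the following properties.
\begin{enumerate}
\item The step from $m_{n-1}$ to $m_n$ goes right if $n$ is horizontal and down if $n$ is vertical.
\item If $n_i\le n<n_{i+1}$, then $m_{n+k}=x^iy^{i-k}m_n$.
\item Let $\Gamma$ be $\Gamma_C$ or one of the $\Gamma_j$. A box $m_n$ of $\Gamma$ is a generator of $\Gamma$ if and only if $n$ is vertical and $n+1$ is horizontal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The step lies in some $\Gamma_j$, so $n_j<n<n_j+k$, and $n\equiv n_i$ for some $i\ne j$. If $i<j$, then $n>n_i$ and $n$ is horizontal. If $i>j$, then $n<n_i+k$, so $n\le n_i$ and $n$ is vertical. Now apply \eqref{eq:steps}.

(2) Among $n+1,\dots,n+k$, the integer congruent to $n_l$ is horizontal exactly when $n_l\le n$, that is, when $l\le i$. So $i$ of the steps from $m_n$ to $m_{n+k}$ go right and $k-i$ go down.

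(3) By (1), $m_n/x$ is a box of $\Gamma$ exactly when $n$ is horizontal, and $m_n/y$ is a box of $\Gamma$ exactly when $n+1$ is vertical. This also holds at the two ends of $\Gamma$: the first index lies in $N$, so it is vertical, and the integer after the last index lies in $N+k$, so it is horizontal.
\end{proof}

\begin{example}
Let $k=5$ and take the ordering $(1,4,3,0,2)$, which gives the chamber used in \cite{Gr} to illustrate the gluing. It lifts to $N=\{1,4,8,10,12\}$. Below are the indices of the chamber stair, with the generators in bold.
\[
\begin{array}{cccccccc}
1\\ 2\\ 3\\ 4\\
\mathbf{5}&6\\
&7\\
&\mathbf{8}&9\\
&&\mathbf{10}&11\\
&&&\mathbf{12}&13&14&15&16
\end{array}
\]
\end{example}

\subsection{The number of simple chambers}

\begin{theorem}\label{thm:simple}
A chamber is simple if and only if $n_k-n_1\le2k-2$. Exactly $k\cdot2^{k-2}$ chambers are simple.
\end{theorem}

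\begin{proof}
By Lemma \ref{lem:shape}(3), the generators of $\Gamma_j$ are the generators of $\Gamma_C$ that lie in $\Gamma_j$. The least horizontal integer is $n_1+k$ and the greatest vertical integer is $n_k$. So the first and last generators of $\Gamma_C$ have indices $n_1+k-1$ and $n_k$. Hence $C$ is simple if and only if some interval $[n_j,n_j+k-1]$ contains both of these integers.

This condition forces $n_k-n_1\le2k-2$. Conversely, suppose that $N\subset[n_1,n_1+2k-2]$. In this interval $n_1+k-1$ is alone in its residue class, so it equals some $n_j$. Then $[n_j,n_j+k-1]$ contains both integers.

It remains to count. Translate so that $0\le n_1<k$, which leaves $k$ choices for $n_1$. A complete residue system with least element $n_1$ and contained in $[n_1,n_1+2k-2]$ consists of
\[
n_1,\qquad n_1+k-1,\qquad\text{and one of }\ n_1+r,\ n_1+r+k\ \text{ for each }r=1,\dots,k-2.
\]
All $2^{k-2}$ of these sets are admissible, since every element is at distance less than $k$ from the element $n_1+k-1$.
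\end{proof}

We also recover the property that motivates simple chambers in \cite{Gr}.

\begin{corollary}
Every toric $G$-constellation is stable for some simple chamber.
\end{corollary}

\begin{proof}
Let the constellation have stair $\Gamma_j\subset\Gamma_C$. In $\{n_j,\dots,n_j+k-1\}$, replace each horizontal $n$ by $n-k$. The resulting complete residue system $N'$ contains $n_j$, and all its elements are at distance less than $k$ from $n_j$. So $N'$ is admissible and its chamber $C'$ is simple. The same integers of $[n_j,n_j+k-1]$ are horizontal for $N'$ as for $N$. By Lemma \ref{lem:shape}(1), the toric $C'$-stable constellation whose stair starts at the index $n_j\in N'$ has abstract stair $\Gamma_j$.
\end{proof}

\section{The tautological bundles}\label{sec:bundle}

We keep the realization $(m_n)$ of $\Gamma_C$, which was arbitrary. Let $K\subset S$ be the ideal generated by its generators, or equivalently by all its boxes, and let $\cK\subset\cO_{\A^2}$ be the associated ideal sheaf. The actions of $G$, $x$ and $y$ on $K$ are $S^G$-linear, so they pass to the sheaf
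\[
\widetilde{\cK}=\varepsilon^*\pi_*\cK/\mathrm{torsion}
\]
on $\cM_C$.

\begin{theorem}\label{thm:bundle}
For every chamber $C$, the sheaf $\widetilde{\cK}$ is locally free of rank $k$ and is a universal family of $C$-stable $G$-constellations. That is, in the sense of Remark \ref{rem:taut},
\[
\cR_C\cong\varepsilon^*\pi_*\cK/\mathrm{torsion}.
\]
The boxes of $\Gamma_j$ form a basis of $\widetilde{\cK}$ over $U_j$.
\end{theorem}

\begin{proof}
On $U_j=\Spec A_j$, the sheaf $\varepsilon^*\pi_*\cK$ corresponds to $A_j\otimes_{S^G}K$. Multiplication maps this module onto the torsion-free module $A_jK\subset\C(x,y)$. The map becomes injective after tensoring with the common fraction field of $S^G$ and $A_j$, so its kernel is exactly the torsion. Thus
\[
\widetilde{\cK}(U_j)=A_jK.
\]
Consider the submodule
\[
P=\bigoplus_{n_j\le n<n_j+k}A_j\,m_n\ \subset\ A_jK.
\]
The sum is direct because $A_j$ consists of invariants and these $k$ boxes have distinct characters.

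\smallskip
\emph{Step 1: $P$ is closed under $x$ and $y$, and it is the family $F_j(a_j,c_j)$.}
Let $v_e$ be the box of $\Gamma_j$ labelled $e$, and recall that $xy=a_jc_j$. If the step into $v_e$ goes right, then $xv_{e-1}=v_e$ and $yv_e=a_jc_jv_{e-1}$. If it goes down, then $xv_{e-1}=a_jc_jv_e$ and $yv_e=v_{e-1}$. By \eqref{eq:steps}, these are the first and third cases of \eqref{eq:normal}. There are $j-1$ steps right and $k-j$ steps down, so the last box is $v_{e_j-1}=x^{j-1}y^{j-k}v_{e_j}$. Hence $xv_{e_j-1}=a_jv_{e_j}$ and $yv_{e_j}=c_jv_{e_j-1}$, which is the remaining case.

\smallskip
\emph{Step 2: $P$ contains every box of $\Gamma_C$.}
For $n_i\le n<n_{i+1}$, Lemma \ref{lem:shape}(2) can be written as
\[
m_{n+k}=a_j(xy)^{i-j}\,m_n\quad\text{if }i\ge j,
\qquad
m_n=c_j(xy)^{j-1-i}\,m_{n+k}\quad\text{if }i<j.
\]
So a box after $\Gamma_j$ is an $A_j$-multiple of the box $k$ places earlier, and a box before $\Gamma_j$ is an $A_j$-multiple of the box $k$ places later. Repeating this, we reach a box of $\Gamma_j$.

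\smallskip
The two steps give $K\subset P$, and so $A_jK=P\cong F_j(a_j,c_j)$. Therefore $\widetilde{\cK}$ is a family of $C$-stable constellations on $\cM_C$. By Proposition \ref{prop:charts}(2), its classifying morphism $\cM_C\to\cM_C$ restricts to the inclusion on each $U_j$. The $U_j$ cover $\cM_C$, so this morphism is the identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem{CS} H. Cassens and P. Slodowy, \emph{On Kleinian singularities and quivers}, Singularities (Oberwolfach, 1996), Progr. Math. \textbf{162}, Birkh\"auser, 1998, 263--288.

\bibitem{CI} A. Craw and A. Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. \textbf{124} (2004), 259--307.

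\bibitem{GSV} G. Gonzalez-Sprinberg and J.-L. Verdier, \emph{Construction g\'eom\'etrique de la correspondance de McKay}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 409--449.

\bibitem{Go} I. Gordon, \emph{Quiver varieties, category $\mathcal O$ for rational Cherednik algebras, and Hecke algebras}, arXiv:math/0703150.

\bibitem{Gr} M. Graffeo, \emph{Moduli spaces of $\Z/k\Z$-constellations over $\A^2$}, Commun. Contemp. Math. (2024), doi:10.1142/S0219199724500196; arXiv:2205.07492.

\bibitem{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Encyclopedia Math. Appl. \textbf{16}, Addison-Wesley, 1981.

\bibitem{Ki} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem{Kr} P. B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

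\bibitem{Ku1} T. Kuwabara, \emph{Characteristic cycles of standard modules for the rational Cherednik algebra of type $\Z/l\Z$}, arXiv:0801.4136.

\bibitem{Ku2} T. Kuwabara, \emph{Representation theory of the rational Cherednik algebras of type $\Z/l\Z$ via microlocal analysis}, arXiv:1003.3407.

\bibitem{Lo} T. Logvinenko, \emph{Natural $G$-constellation families}, arXiv:math/0601014.

\bibitem{SY} Y. Sekiya and K. Yamaura, \emph{Tilting theoretical approach to moduli spaces over preprojective algebras}, arXiv:1008.4451.

\end{thebibliography}

\end{document}
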